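\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{parskip}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\renewcommand\phi\varphi
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\one{\mathbf 1}
\DeclareMathOperator{\Par}{par}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\subjclass[2020]{Primary 11A25; Secondary 11N37, 11N56, 11N64}
\keywords{unitary totient, unitary divisor, iteration, normal order, multiperfect number}

\begin{document}
\title[Iterates of unitary arithmetic functions]{Iterates of the unitary totient and of the sum of unitary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi^*$ and $\sigma^*$ be the multiplicative functions that send a prime power $Q$ to $Q-1$ and $Q+1$ respectively. We show that every large integer $n$ reaches $1$ after at most $\exp((\log n)^{3/4+o(1)})$ iterations of $\phi^*$. In particular $n^{o(1)}$ iterations suffice, which answers a question of Erd\H{o}s and Subbarao. We also prove, for every fixed $k\ge1$, that the ratio of the $(k+1)$-st iterate to the $k$-th iterate of either function tends to $1$ on a set of density one, and we find the exact rate. For $\sigma^*$, the convergence was known when $k\le 2$. As a by-product, the multiperfect numbers up to $x$ involve at most $\exp((\log x)^{1/2+o(1)})$ primes altogether.
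\end{abstract}
\maketitle

\section{Introduction}
A divisor $d$ of $n$ is called \textsf{unitary} if $\gcd(d,n/d)=1$. The \textsf{unitary totient} and the \textsf{sum of unitary divisors} are the multiplicative functions
\[
\phi^*(n)\coloneqq\prod_{p^e\parallel n}(p^e-1),\qquad \sigma^*(n)\coloneqq\prod_{p^e\parallel n}(p^e+1).
\]
We write $f_k$ for the $k$-fold iterate of a function $f$. Since $\phi^*(n)<n$ for $n>1$, there is a least $k\ge 0$ with $\phi_k^*(n)=1$, which we denote by $R^*(n)$.

For Euler's function, Pillai \cite{Pillai} showed in 1929 that the corresponding number of iterations has order $\log n$. The upper bound holds because $\phi(m)$ is even for $m>2$, and $\phi(m)\le m/2$ for even $m$. This reasoning fails for $\phi^*$: if $2^a\parallel m$, then the prime $2$ contributes only $1-2^{-a}$ to the ratio $\phi^*(m)/m$. An orbit barely moves while it passes through products of a few large prime powers, and the difficulty is to show that it cannot do this for long.

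Erd\H{o}s and Subbarao \cite{ES} raised the problem of estimating $R^*(n)$ in 1972, suggesting that $R^*(n)=o(n^\epsilon)$ for every $\epsilon>0$.\footnote{The contents of \cite{ES} and \cite{KW} are paraphrased from memory. No proof below depends on either paper.} Lal \cite{Lal} studied $R^*$ numerically, and the table in \cite{OEIS} gives $R^*(n)\le66$ for $n<10^{10}$. The best general bound that we know of is the elementary estimate $R^*(n)\ll\sqrt n$. It holds because $\phi^*(m)\le m-\sqrt m$ whenever $m>1$ is not a prime power, while runs of consecutive prime powers have bounded length. Our first theorem confirms the suggestion of Erd\H{o}s and Subbarao.

\begin{thm}\label{thm:height}
For all sufficiently large $n$, we have
\[
R^*(n)\le\exp\left(4(\log n)^{3/4}(\log\log n)^{1/4}\right).
\]
In particular, $R^*(n)=o(n^\epsilon)$ for every $\epsilon>0$.
\end{thm}

The same argument shows that the nontrivial orbits of $\sigma^*$ grow faster than any polynomial.

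\begin{thm}\label{thm:growth}
For all sufficiently large $k$, and uniformly in $n\ge2$, we have
\[
\log\sigma_k^*(n)\gg\frac{(\log k)^{4/3}}{(\log\log k)^{1/3}}.
\]
\end{thm}

We next consider the early steps of a typical orbit. Erd\H{o}s and Subbarao \cite{ES} proved that $\sigma_2^*(n)/\sigma_1^*(n)\to1$ on a set of density one. K\'atai and Wijsmuller \cite{KW} proved the same for $\sigma_3^*(n)/\sigma_2^*(n)$, and conjectured it for all the later ratios. De Koninck and K\'atai \cite{DK} have since treated the first ratio along shifted primes. We prove the conjecture for both functions, together with the rate of convergence.

\begin{thm}\label{thm:ratio}
Fix $k\ge1$. As $n\to\infty$ through a set of asymptotic density one,
\[
\frac{\sigma^*_{k+1}(n)}{\sigma^*_k(n)}=1+\frac{1+o(1)}{k\log\log\log n},\qquad
\frac{\phi^*_{k+1}(n)}{\phi^*_k(n)}=1-\frac{1+o(1)}{k\log\log\log n}.
\]
\end{thm}

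Theorems \ref{thm:height} and \ref{thm:growth} rest on the fact that late iterates can only use a small stock of primes. After about $3\log x$ steps below $x$, every prime factor of an iterate descends from a power of a small prime. We show that it can be recovered from that power and a short list of corrections. Counting integers by reconstructing them from a short list of exponents is an idea that we take from Wirsing \cite{Wirsing}. Here the list is kept short by a size argument, which limits how often lines of descent can separate or merge.

Wirsing's theorem implies that there are at most $\exp(O(\log x/\log\log x))$ \textsf{multiperfect} numbers up to $x$, that is, integers $n>1$ with $n\mid\sigma(n)$. The same bound follows for the number of primes that occur in them. Our method improves the second bound, though not the first.

\begin{thm}\label{thm:perfect}
For all sufficiently large $x$, at most $\exp(8\sqrt{\log x\log\log x})$ prime powers exactly divide some multiperfect number $n\le x$.
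\end{thm}

The proofs of Theorems \ref{thm:height}, \ref{thm:growth} and \ref{thm:perfect} are elementary. For Theorem \ref{thm:ratio}, we compare the iterates with those of a completely multiplicative function. The latter are studied through sums over chains of primes, in the manner of Erd\H{o}s, Granville, Pomerance and Spiro \cite{EGPS} and of Bassily, K\'atai and Wijsmuller \cite{BKW}. Poisson laws of the kind that we need appear, for Euler's function, in work of Pollack and Pomerance \cite{PP}.

\subsection*{Notation and conventions:}
The letters $p$, $q$ and $r$ denote primes, and $v_p(n)$ is the exponent of $p$ in $n$. The \textsf{components} of $n$ are the prime powers $p^{v_p(n)}$ with $p\mid n$. We abbreviate $\log\log x$ and $\log\log\log x$ to $\log_2x$ and $\log_3x$. The parameter $x$ is always sufficiently large, and $o(1)$ refers to $x\to\infty$. The symbols $\PP$ and $\E$ refer to an integer $n$ chosen uniformly from $[1,x]$. Implied constants may depend on parameters that have been declared fixed, unless we say otherwise.

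\section{Preliminary Discussion: Parents and ancestries}\label{sec:prelim}
In this section and the next, $f$ is any one of $\phi^*$, $\sigma^*$ and $\sigma$. We set
\[
H\coloneqq\lceil3\log x\rceil,\qquad z\coloneqq\exp\left(4\sqrt{\log x\log_2x}\right).
\]
A positive integer is \textsf{rough} if it has no prime factor $p\le z$. We write $\rho(m)$ for the largest rough divisor of $m$, so that $\rho$ is completely multiplicative.

We have $f(m)\le m^2$ for all $m$. A rough integer $m\le x$ has at most $\log x$ prime factors, and so
\begin{equation}\label{eq:roughsize}
f(m)\le m\prod_{p\mid m}\left(1+\frac1{p-1}\right)\le m\exp\left(\frac{\log x}{z-1}\right)\le\left(1+\frac1H\right)m.
\end{equation}

Suppose that $d>1$ divides $f(n)$. The \textsf{parent of $d$ in $n$}, written $\Par_n(d)$, is the product of those components $Q$ of $n$ for which $\gcd(f(Q),d)>1$. If $a=\Par_n(d)$, then $f(n)=f(a)f(n/a)$, and the second factor is coprime to $d$. Hence
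\begin{equation}\label{eq:parent}
d\mid f(\Par_n(d)),\qquad\text{and in particular }\Par_n(d)>1.
\end{equation}
We shall take parents repeatedly, stopping at the first one that is not rough. The next definition records the outcome. An \textsf{ancestry} of a prime power $Q$ is a sequence of integers $a_0,\dots,a_h\in[2,x]$, with $0\le h\le H$ and $a_h=Q$, such that
\begin{enumerate}
\item[(A1)] $a_0$ is not rough, while $a_1,\dots,a_h$ are rough;
\item[(A2)] $a_{t+1}\mid f(a_t)$ for $0\le t<h$;
\item[(A3)] $\gcd(f(Q'),a_{t+1})>1$ for $0\le t<h$ and every component $Q'$ of $a_t$.
\end{enumerate}

\begin{lem}\label{lem:late}
Let $f$ be $\phi^*$ or $\sigma^*$. Let $n_0,\dots,n_H\le x$ be positive integers with $n_{t+1}=f(n_t)$ for $0\le t<H$. Then every component of $n_H$ has an ancestry.
\end{lem}

\begin{proof}
Let $d_H$ be a component of $n_H$, and define $d_t\coloneqq\Par_{n_t}(d_{t+1})$ for $t=H-1,\dots,0$. This makes sense because $d_{t+1}\mid n_{t+1}=f(n_t)$. By \eqref{eq:parent}, we have $2\le d_t\le x$ and $d_{t+1}\mid f(d_t)$.

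Suppose that all the $d_t$ are rough, and therefore odd. Then $f(Q')$ is even for each component $Q'$ of $d_t$, so that
\[
d_{t+1}\le\prod_{Q'}\frac{Q'+1}2\le\frac23\,d_t.
\]
This gives $d_H\le(2/3)^Hx<1$, a contradiction. So there is a largest $s$ for which $d_s$ is not rough, and $d_s,\dots,d_H$ is an ancestry of $d_H$.
\end{proof}

\section{Preparation for Theorems \ref{thm:height}, \ref{thm:growth} and \ref{thm:perfect}: Counting the prime powers that have an ancestry}

\begin{prop}\label{prop:count}
At most $\exp(8\sqrt{\log x\log_2x})$ prime powers have an ancestry.
\end{prop}

\begin{proof}
Let $a_0,\dots,a_h$ be an ancestry of $Q$. By (A1), we may choose a component $b_0$ of $a_0$ that is a power of a prime $p\le z$. For $0\le t<h$, let $b_{t+1}$ be the product of those components of $a_{t+1}$ that are not coprime to $f(b_t)$. Each $b_t$ is a unitary divisor of $a_t$, and (A3) shows inductively that $b_t>1$. Since $a_h$ is a prime power, it follows that $b_h=Q$.

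\textit{Comparing $b_{t+1}$ with $\rho(f(b_t))$:} Put
\[
c_t\coloneqq a_t/b_t,\qquad B_t\coloneqq\rho(f(b_t)),\qquad C_t\coloneqq\rho(f(c_t)),
\]
and let $0\le t<h$. We have $f(a_t)=f(b_t)f(c_t)$, and $a_{t+1}$ is rough. So (A2) gives $a_{t+1}\mid B_tC_t$. By the definition of $b_{t+1}$, every prime factor of $b_{t+1}$ divides $B_t$, whereas $c_{t+1}$ is coprime to $B_t$. In particular, $c_{t+1}\mid C_t$. Thus
\[
u_t\coloneqq\frac{C_t}{c_{t+1}}\qquad\text{and}\qquad w_t\coloneqq\frac{B_tC_t}{a_{t+1}}
\]
are rough integers, and
\begin{equation}\label{eq:recursion}
b_{t+1}=B_t\cdot\frac{u_t}{w_t}.
\end{equation}

Call a pair $(t,p)$ a \textsf{correction} if $0\le t<h$ and $v_p(b_{t+1})\ne v_p(B_t)$. For any correction we have $p\mid B_t$, and hence $p>z$. Since $B_0\le x^2$, there are at most $2\log x/\log z$ corrections with $t=0$.

For $1\le t<h$, both $a_t$ and $c_t$ are rough. By \eqref{eq:roughsize},
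\[
u_t\le\left(1+\frac1H\right)\frac{c_t}{c_{t+1}},\qquad w_t\le\left(1+\frac1H\right)\frac{a_t}{a_{t+1}}.
\]
These bounds telescope. If $h\ge2$, then $a_h>z>e^2$, and we obtain
\[
\prod_{1\le t<h}u_tw_t\le e^2\,\frac{a_1c_1}{a_hc_h}\le x^2.
\]
By \eqref{eq:recursion}, every correction $(t,p)$ has $p\mid u_tw_t$. So there are at most $2\log x/\log z$ corrections with $t\ge1$. The total number of corrections is therefore at most
\[
M\coloneqq\frac{4\log x}{\log z}=\sqrt{\frac{\log x}{\log_2x}}.
\]

\textit{Recovering $Q$:} We record a correction $(t,p)$ as the triple $(t,i,v)$, where $p$ is the $i$-th smallest prime factor of $B_t$ and $v=v_p(b_{t+1})$. As $B_t\le x^2$ and $b_{t+1}\le x$, we have
\[
0\le t<H,\qquad 1\le i\le H,\qquad 0\le v\le H.
\]
The integers $h$ and $b_0$, together with the set of recorded triples, determine $Q$. Indeed, once $b_t$ is known, we can compute and factor $B_t$. For each recorded triple $(t,i,v)$, we change the exponent of its $i$-th prime factor to $v$. The result is $b_{t+1}$, and after $h$ steps we reach $b_h=Q$.

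There are $H+1$ choices for $h$ and at most $zH$ choices for $b_0$. There are fewer than $(H+1)^3$ possible triples, and hence at most $(H+1)^{3M}$ sets of at most $M$ triples. So the number of possible $Q$ is at most
\[
z(H+1)^{3M+2}=\exp\left((7+o(1))\sqrt{\log x\log_2x}\right).\qedhere
\]
\end{proof}

\section{The length of an orbit below $x$: Proof of Theorems \ref{thm:height} and \ref{thm:growth}}
Let $f$ be $\phi^*$ or $\sigma^*$. Suppose that $n_0,\dots,n_T\le x$ satisfy $n_t>1$ and $n_{t+1}=f(n_t)$ for $0\le t<T$. Such a sequence is strictly monotone. We claim that
\begin{equation}\label{eq:length}
T\le e^{4\Lambda},\qquad\text{where }\Lambda\coloneqq(\log x)^{3/4}(\log_2x)^{1/4}.
\end{equation}
Set $y\coloneqq e^{3\Lambda}$, and write $T=\Sigma_1+\Sigma_2$, where
\begin{itemize}
\item $\Sigma_1$ counts those $t<T$ for which $n_t$ has a component not exceeding $y$, and
\item $\Sigma_2$ counts the remaining $t<T$.
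\end{itemize}

\textit{Bounding $\Sigma_1$:} The ratio $n_{t+1}/n_t$ is the product of $1\pm1/Q$ over the components $Q$ of $n_t$, with the same sign throughout. So every $t$ counted in $\Sigma_1$ satisfies $|\log(n_{t+1}/n_t)|\ge1/(2y)$. By monotonicity, the sum of $|\log(n_{t+1}/n_t)|$ over all $t<T$ is at most $\log x$. Hence $\Sigma_1\le2y\log x$.

\textit{Bounding $\Sigma_2$:} Let $t\ge H$ be counted in $\Sigma_2$. Then $n_t$ has at most $\log x/\log y$ components. Each of them has an ancestry, by Lemma \ref{lem:late} applied to $n_{t-H},\dots,n_t$. Since the $n_t$ are distinct, Proposition \ref{prop:count} gives
\[
\Sigma_2\le H+\left(1+e^{8\sqrt{\log x\log_2x}}\right)^{\log x/\log y}\le H+\exp\left(\frac{9\Lambda^2}{3\Lambda}\right)=H+y.
\]
Thus $T\le H+y+2y\log x\le e^{4\Lambda}$, which is \eqref{eq:length}.

Theorem \ref{thm:height} is the case $f=\phi^*$, $x=n_0=n$ and $T=R^*(n)$.

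For Theorem \ref{thm:growth}, take $f=\sigma^*$, $n_0=n\ge2$, $T=k$ and $x=\sigma_k^*(n)$. Since $x>k$, we may apply \eqref{eq:length} once $k$ exceeds an absolute constant. If $\log x\ge(\log k)^2$, there is nothing to prove. Otherwise $\log_2x\le2\log_2k$, and \eqref{eq:length} gives
\[
\log k\le4(\log x)^{3/4}(2\log_2k)^{1/4},
\]
which is the required bound. \hfill\qedsymbol

\subsection{The strength of the bound in Theorem \ref{thm:height}}
We do not claim that the exponent $3/4$ is optimal. It comes from balancing $\Sigma_1$ against $\Sigma_2$, and the numerical data suggest that $R^*(n)$ is far smaller. Our argument does not decide whether $R^*(n)$ is bounded by a power of $\log n$, or whether $R^*(n)\ll\log n$ for infinitely many $n$.

\section{Preparation for Theorem \ref{thm:ratio}: A completely multiplicative model}\label{sec:model}
In this section and the next, we fix $k\ge1$ and $\eta\in\{1,-1\}$. We take $f=\sigma^*$ if $\eta=1$ and $f=\phi^*$ if $\eta=-1$, and we put
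\[
L\coloneqq\log_2x,\qquad Y\coloneqq L^k/k!.
\]
Let $g$ be the completely multiplicative function with $g(q)=q+\eta$ for all primes $q$. Then $g(m)\le m^2$, and every prime factor of $g_j(q)$ is at most $\max\{q,3\}$. For $0\le j\le k$, the function
\[
X_{j,p}(m)\coloneqq v_p(g_j(m))
\]
is completely additive. It satisfies $X_{0,p}(q)=\one_{q=p}$ and $X_{j,p}(q)=X_{j-1,p}(q+\eta)$ for $j\ge1$. We abbreviate $X_{k,p}$ to $X_p$.

We use the following classical results; see \cite{IK} for (a)--(c), \cite{HR} for (d), and \cite[Chapter III.3]{Ten} for (e). Write
\[
\Delta(u;d)\coloneqq\max_{v\le u}\left|\pi(v;d,-\eta)-\frac{\pi(v)}{\phi(d)}\right|.
\]
\begin{enumerate}
\item[(a)] (Brun--Titchmarsh) For $u>d$, we have $\pi(u;d,-\eta)\le2u/(\phi(d)\log(u/d))$.
\item[(b)] (Siegel--Walfisz) For $d\le\log u$, we have $\Delta(u;d)\ll u/(\log u)^2$.
\item[(c)] (Bombieri--Vinogradov) For fixed $B$, we have $\sum_{d\le u^{1/3}}\Delta(u;d)\ll u/(\log u)^B$.
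\item[(d)] (Upper bound sieve) Uniformly for integers $a\ge2$ and for $R\ge2$, the number of primes $r\le2R$ with $ar-\eta$ prime is $\ll(a/\phi(a))R/(\log R)^2$.
\item[(e)] (Tur\'an--Kubilius) If $X$ is a real additive function, then
\[
\E\Big(X(n)-\sum_{q^v\le x}\frac{X(q^v)}{q^v}\Big(1-\frac1q\Big)\Big)^2\ll\sum_{q^v\le x}\frac{X(q^v)^2}{q^v}.
\]
\end{enumerate}
Let $d\ge2$. The primes $q\le3d$ with $d\mid q+\eta$ have reciprocal sum $O(1/d)$. Treating the larger $q$ by (a) and partial summation, we get
\begin{equation}\label{eq:BT}
\sum_{\substack{q\le t\\ d\mid q+\eta}}\frac1q\ll\frac{1+\log_2t}{\phi(d)}\qquad(t\ge3).
\end{equation}

We begin with upper bounds for the sums
\[
M_j(p)\coloneqq\sum_{q\le x}\frac{X_{j,p}(q)}q,\qquad
F_j(p,p')\coloneqq\sum_{q\le x}\frac{X_{j,p}(q)\left(X_{j,p'}(q)-\one_{p=p'}\right)}q,
\]
all of whose terms are nonnegative.

\begin{lem}\label{lem:moments}
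Uniformly for $0\le j\le k$ and all primes $p,p'$, we have
\[
M_j(p)\ll\frac{L^j}p,\quad F_j(p,p')\ll\frac{L^{2j-1}}{pp'},\quad
\E X_{j,p}\ll\frac{L^j}p,\quad \E\,X_{j,p}(X_{j,p}-1)\ll\frac{L^{2j}}{p^2}.
\]
\end{lem}

\begin{proof}
For completely additive functions $X,X'$ and $\delta\in\{0,1\}$, we have $X(m)=\sum_rv_r(m)X(r)$ and
\begin{multline}\label{eq:expand}
X(m)(X'(m)-\delta)=\sum_{r,r'}v_r(m)\left(v_{r'}(m)-\one_{r=r'}\right)X(r)X'(r')\\
+\sum_rv_r(m)X(r)(X'(r)-\delta).
\end{multline}
Summing \eqref{eq:BT} over moduli composed of the primes $r$ and $r'$ gives
\[
\sum_{q\le x}\frac{v_r(q+\eta)}q\ll\frac Lr,\qquad
\sum_{q\le x}\frac{v_r(q+\eta)\left(v_{r'}(q+\eta)-\one_{r=r'}\right)}q\ll\frac L{rr'}.
\]
We apply these identities and bounds with $m=q+\eta$, $X=X_{j-1,p}$, $X'=X_{j-1,p'}$ and $\delta=\one_{p=p'}$. Only primes $r,r'\le x$ occur, and we find that
\[
M_j(p)\ll LM_{j-1}(p),\qquad F_j(p,p')\ll LM_{j-1}(p)M_{j-1}(p')+LF_{j-1}(p,p').
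\]
As $M_0(p)\le1/p$ and $F_0(p,p')=0$, the first two estimates follow by induction. For the other two, take $m=n$ and $X=X'=X_{j,p}$, and use $\E v_r(n)\ll1/r$ and $\E\,v_r(n)(v_{r'}(n)-\one_{r=r'})\ll1/(rr')$. This bounds the two expectations by $O(M_j(p))$ and $O(M_j(p)^2+F_j(p,p))$ respectively.
\end{proof}

The next lemma allows us to replace $f_k$ by $g_k$. It needs no information about the prime factors of $p^e+\eta$ for $e\ge2$. For positive integers $a,b$, put
\[
D(a,b)\coloneqq\sum_p|v_p(a)-v_p(b)|\log p.
\]

\begin{lem}\label{lem:compare}
We have $\E\,D(f_k(n),g_k(n))\ll L^{k-1}\log L$.
\end{lem}

\begin{proof}
Let $W(b)\coloneqq\sum_{p^2\mid b}v_p(b)\log p$. Given $a$ and $b$, let $c$ be the product of the primes $p$ with $v_p(a)=v_p(b)=1$. Then $f(a)=g(c)f(a/c)$ and $g(b)=g(c)g(b/c)$. Moreover,
\[
\log(b/c)\le W(b)+D(a,b),\qquad\log(a/c)\le\log(b/c)+D(a,b).
\]
Since $f(m)$ and $g(m)$ are at most $m^2$, it follows that
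\[
D(f(a),g(b))\le2\log(a/c)+2\log(b/c)\le4W(b)+6D(a,b).
\]
Iterating from $a=b=n$ gives $D(f_k(n),g_k(n))\ll\sum_{0\le j<k}W(g_j(n))$. By Lemma \ref{lem:moments},
\[
\E\,W(g_j(n))\ll\sum_p\min\left\{\frac{L^j}p,\frac{L^{2j}}{p^2}\right\}\log p\ll L^j\log L.\qedhere
\]
\end{proof}

To evaluate $M_k(p)$, we need an asymptotic form of \eqref{eq:BT} for most prime moduli.

\begin{lem}\label{lem:good}
Fix $A\ge1$. There is a set $\mathcal B$ of primes with $\sum_{r\in\mathcal B}1/r\ll L^{-A}$ such that
\begin{equation}\label{eq:good}
\sum_{\substack{q\le t\\ r\mid q+\eta}}\frac1q=\frac{\log_2t-\log_2r+O(\sqrt L)}{r-1},
\end{equation}
uniformly for primes $r\notin\mathcal B$ and $r\le t\le x$.
\end{lem}

\begin{proof}
Put $r_0\coloneqq\exp(\sqrt L)$. For $r\le r_0$, we use \eqref{eq:BT} when $q\le e^r$, and (b) with partial summation and Mertens' theorem when $q>e^r$. The total error is $O((1+\log r)/r)$, so \eqref{eq:good} holds. (This step is the familiar estimate of Norton \cite{Norton} and Pomerance \cite{Pom}.)

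Now let $r_0<r\le x$, and write $q=ar-\eta$. Parity forces $a\ge2$. We put $\theta\coloneqq L^{-A-1}$ and consider three ranges.

First take the primes $q$ with $a\le r^\theta$, and let $E_1(r)$ be their reciprocal sum. By (d),
\[
\sum_{R<r\le2R}E_1(r)\ll\frac1{(\log R)^2}\sum_{2\le a\le(2R)^\theta}\frac1{\phi(a)}\ll\frac\theta{\log R}\qquad(R\ge r_0).
\]
Summing dyadically gives $\sum_{r_0<r\le x}E_1(r)\ll\theta L=L^{-A}$.

Next take the primes $q\le r^3$ with $a>r^\theta$. By (a) and partial summation, their reciprocal sum is
\[
\ll\frac1r\left(1+\int_{\max\{3,r^\theta\}}^{r^2}\frac{da}{a\log a}\right)\ll\frac{\log L}r.
\]

Finally, if $t>r^3$, then partial summation shows that the primes $q\in(r^3,t]$ contribute
\[
\frac{\log_2t-\log_2r+O(1)}{r-1}+O(E_2(r)),\qquad\text{where }E_2(r)\coloneqq\int_{r^3}^\infty\frac{\Delta(u;r)}{u^2}\,du.
\]
The boundary terms are $O(E_2(r))$ because $\Delta(u;r)$ is nondecreasing in $u$. If $t\le r^3$, this range is empty, and $\log_2t-\log_2r=O(1)$. Applying (c) with $B=2A+1$ under the integral, we get $\sum_{r>r_0}E_2(r)\ll(\log r_0)^{-2A}=L^{-A}$.

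So we may take $\mathcal B$ to be the set of primes $r\in(r_0,x]$ with $E_1(r)+E_2(r)>1/r$.
\end{proof}

\begin{lem}\label{lem:mean}
Uniformly for $p\le L^{k+1}$, we have
\[
M_k(p)=\frac Yp\left(1+O(L^{-1/2})\right)+N(p),\qquad\text{where }0\le N(p)\ll\frac Y{p^2}.
\]
\end{lem}

\begin{proof}
For $0\le j\le k$, put
\[
S_j\coloneqq\sum_{q\le x}\frac{X_{j,p}(q)}q\cdot\frac{(L-\log_2q)^{k-j}}{(k-j)!}.
\]
Then $S_k=M_k(p)$ and $S_0=(Y/p)(1+O(L^{-1/2}))$. Let $1\le j\le k$ and $i\coloneqq k-j$. By additivity,
\[
S_j=\sum_{r\le x}X_{j-1,p}(r)I(r),\qquad\text{where }I(r)\coloneqq\sum_{q\le x}\frac{v_r(q+\eta)}q\cdot\frac{(L-\log_2q)^i}{i!}.
\]
Take $A=4k+3$ in Lemma \ref{lem:good}. For $r\notin\mathcal B$, partial summation from \eqref{eq:good} gives
\[
I(r)=\frac{(L-\log_2r)^{i+1}}{(i+1)!\,r}+O\left(\frac{L^{i+1/2}}r\right)+J(r),\qquad0\le J(r)\ll\frac{L^{i+1}}{r^2}.
\]
Here $J(r)$ accounts for replacing $1/(r-1)$ by $1/r$, and for the higher powers of $r$ dividing $q+\eta$, which we bound by \eqref{eq:BT}.

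The main terms, summed over all $r\le x$ with weights $X_{j-1,p}(r)$, give $S_{j-1}$. By Lemma \ref{lem:moments}, the $O$-terms contribute $O(L^{k-1/2}/p)$. If $X_{j-1,p}(r)\ne0$, then $r\ge2p/3$. So the terms $J(r)$ contribute a nonnegative amount that is $\ll L^{i+1}M_{j-1}(p)/p\ll L^k/p^2$.

For $r\in\mathcal B$, both $I(r)$ and the main term are $O(L^k/r)$. By the Cauchy--Schwarz inequality, these primes cause an error
\[
\ll L^k\left(M_{j-1}(p)+F_{j-1}(p,p)\right)^{1/2}L^{-A/2}\ll L^{2k-A/2}=L^{-3/2}\le\frac{L^{k-1/2}}p.
\]
Summing the resulting estimates for $S_j-S_{j-1}$ over $j$ proves the lemma.
\end{proof}

We can now describe the distribution of $X_p$.

\begin{prop}\label{prop:distribution}
\leavevmode
\begin{enumerate}
\item[(i)] Uniformly for $p\le Y$, we have $\PP\left(X_p\le Y/(8p)\right)\ll p/Y+1/L$.
\item[(ii)] Fix $U>1$, and write $\lambda_p\coloneqq Y/p$. Uniformly for distinct primes $p,p'\in(Y/U,UY]$,
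\begin{align*}
\PP(X_p=1)&=\lambda_pe^{-\lambda_p}+o(1),\\
\PP(X_p=X_{p'}=1)&=\lambda_pe^{-\lambda_p}\lambda_{p'}e^{-\lambda_{p'}}+o(1).
\end{align*}
\end{enumerate}
\end{prop}

\begin{proof}
(i) We apply (e) to $X_p$. By Lemma \ref{lem:mean}, the centring constant is at least $M_k(p)/2\ge Y/(4p)$. By Lemma \ref{lem:moments}, the right hand side of (e) is
\[
\ll M_k(p)+F_k(p,p)\ll\frac Yp+\frac{Y^2}{Lp^2}.
\]
The claim follows from Chebyshev's inequality.

(ii) Let $x_1\coloneqq x^{1/L}$, so that $\log_2x_1\sim L$. Applying Lemma \ref{lem:mean} at both $x$ and $x_1$, we obtain
\[
\sum_{q\le x_1}\frac{X_p(q)}q=\lambda_p+o(1),\qquad\sum_{x_1<q\le x}\frac{X_p(q)}q=o(1).
\]
Let $\mathcal S$ be the set of primes $q\le x_1$ with $X_p(q)=1$ and $X_{p'}(q)=0$. Define $\mathcal S'$ by interchanging $p$ and $p'$; the two sets are disjoint. Since $F_k(p,p)+F_k(p,p')\ll1/L$, we have
\[
\sum_{\substack{q\le x\\ q\notin\mathcal S}}\frac{X_p(q)}q=o(1),\qquad\sum_{q\in\mathcal S}\frac1q=\lambda_p+o(1).
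\]
Every $q\in\mathcal S$ is at least $p$, so also $\sum_{q\in\mathcal S}1/q^2=o(1)$. The same statements hold for $p'$ and $\mathcal S'$.

Let $\nu(n)$ and $\nu'(n)$ count the distinct prime factors of $n$ in $\mathcal S$ and $\mathcal S'$ respectively. The above estimates show that $(X_p,X_{p'})=(\nu,\nu')$ with probability $1-o(1)$. For fixed integers $a,b\ge0$, let $d$ run over the products of $a$ distinct primes from $\mathcal S$ and $b$ distinct primes from $\mathcal S'$. Then
\[
\E\binom{\nu}a\binom{\nu'}b=\sum_d\frac1d+O\left(\frac{x_1^{a+b}}x\right)=\frac{\lambda_p^a}{a!}\cdot\frac{\lambda_{p'}^b}{b!}+o(1).
\]
By the method of moments, $(\nu,\nu')$ tends in distribution to a pair of independent Poisson variables along any sequence on which $(\lambda_p,\lambda_{p'})$ converges. These parameters lie in the compact set $[1/U,U]^2$, so the stated estimates hold uniformly.
\end{proof}

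\section{Ratios of consecutive iterates: Proof of Theorem \ref{thm:ratio}}
Write $m\coloneqq f_k(n)$. With probability $1-o(1)$, we have both
\begin{equation}\label{eq:typical}
\sum_p|v_p(m)-X_p(n)|\le L^{k-1/2}\qquad\text{and}\qquad X_p(n)>\frac Y{8p}\ \text{ for all }p\le L^{1/3}.
\end{equation}
The first assertion follows from Lemma \ref{lem:compare} and Markov's inequality. By Proposition \ref{prop:distribution}(i), the second fails with probability $\ll\sum_{p\le L^{1/3}}(p/Y+1/L)\ll L^{-1/3}$.

Suppose that $n$ satisfies \eqref{eq:typical}. Then $v_p(m)\ge\sqrt L$ for every $p\le L^{1/3}$. Since $\sum_{p>L^{1/3}}p^{-2}\ll L^{-1/3}$, we get
\begin{equation}\label{eq:logratio}
\log\frac{f(m)}m=\sum_{p^e\parallel m}\log\left(1+\frac\eta{p^e}\right)=\eta\sum_{p\parallel m}\frac1p+O(L^{-1/3}).
\end{equation}

Fix $U\ge16$. For the rest of the proof, implied constants do not depend on $U$, but $x$ is large in terms of $U$. For every $n\le x$, define
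\[
\Sigma_1\coloneqq\sum_{\substack{p\le Y/U\\X_p(n)\le Y/(8p)}}\frac1p,\qquad
\Sigma_2\coloneqq\sum_{\substack{Y/U<p\le UY\\X_p(n)=1}}\frac1p,\qquad
\Sigma_3\coloneqq\sum_{\substack{p>UY\\X_p(n)=1}}\frac1p.
\]
We claim that \eqref{eq:typical} implies
\begin{equation}\label{eq:split}
\Bigg|\sum_{p\parallel m}\frac1p-\Sigma_2\Bigg|\le\Sigma_1+\Sigma_3+O(UL^{-1/2}).
\end{equation}
To see this, consider a prime $p\le Y/U$ with $p\parallel m$ that does not occur in $\Sigma_1$. Then $X_p(n)>Y/(8p)\ge2$, and so $|v_p(m)-X_p(n)|\ge Y/(16p)$. By \eqref{eq:typical}, these primes have reciprocal sum $O(L^{-1/2})$. For $p>Y/U$, the conditions $p\parallel m$ and $X_p(n)=1$ differ for at most $L^{k-1/2}$ primes, whose reciprocal sum is $O(UL^{-1/2})$. This proves \eqref{eq:split}.

\textit{Bounding $\Sigma_1$ and $\Sigma_3$:} By Proposition \ref{prop:distribution}(i), Lemma \ref{lem:moments} and Chebyshev's bound for $\pi(t)$,
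\[
\E(\Sigma_1+\Sigma_3)\ll\sum_{p\le Y/U}\left(\frac1Y+\frac1{pL}\right)+\sum_{p>UY}\frac Y{p^2}\ll\frac1{U\log Y}.
\]
Hence $\Sigma_1+\Sigma_3\le U^{-1/2}/\log Y$ with probability $1-O(U^{-1/2})$.

\textit{Estimating $\Sigma_2$:} By the prime number theorem, $\sum_{Y/U<p\le UY}1/p\sim2\log U/\log Y$. Proposition \ref{prop:distribution}(ii) and another application of the prime number theorem give
\[
\E\,\Sigma_2=\frac1{\log Y}\left(\int_{Y/U}^{UY}\frac Y{t^2}e^{-Y/t}\,dt+o(1)\right)=\frac{e^{-1/U}-e^{-U}+o(1)}{\log Y}.
\]
By the same proposition, the events $X_p=1$ and $X_{p'}=1$ have covariance $o(1)$ for distinct $p,p'$ in this range. The diagonal terms in the variance of $\Sigma_2$ contribute $O(U/Y)$. So that variance is $o((\log Y)^{-2})$, and $\Sigma_2\log Y=1+O(1/U)$ with probability $1-o(1)$.

Combining these estimates with \eqref{eq:logratio} and \eqref{eq:split}, we find that
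\[
\log\frac{f_{k+1}(n)}{f_k(n)}=\frac{\eta+O(U^{-1/2})}{\log Y}
\]
for all but $O(U^{-1/2}x)$ integers $n\le x$. Finally, $\log Y\sim k\log_3n$ uniformly for $\sqrt x<n\le x$. Since $U$ may be taken arbitrarily large, the theorem follows. \hfill\qedsymbol

\section{Components of multiperfect numbers: Proof of Theorem \ref{thm:perfect}}
We return to the notation of section \ref{sec:prelim}, with $f=\sigma$. Let $n\le x$ be multiperfect, and let $Q$ be a component of $n$. By Proposition \ref{prop:count}, it is enough to show that $Q$ has an ancestry.

Every divisor of $n$ divides $\sigma(n)$, so we may define $d_0\coloneqq Q$ and $d_{j+1}\coloneqq\Par_n(d_j)$ for $j\ge0$. Consider the directed graph on the components of $n$ that has an edge from $Q'$ to $Q''$ whenever $\gcd(\sigma(Q'),Q'')>1$. The components of $d_j$ are exactly the vertices from which $Q$ can be reached by a walk of length $j$.

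Let $a$ be the product of all the vertices from which $Q$ can be reached, including $Q$ itself. Then $\Par_n(a)$ is a unitary divisor of $a$, and \eqref{eq:parent} gives
\[
a\mid\sigma(\Par_n(a))\mid\sigma(a).
\]
As $a>1$, this forces $\sigma(a)\ge2a$. By \eqref{eq:roughsize}, the integer $a$ is not rough. So some vertex that is not rough has a walk to $Q$. A shortest such walk has length $h\le H$, because the graph has at most $H$ vertices. Then $d_h$ is not rough, while $d_{h-1},\dots,d_0$ are rough. By \eqref{eq:parent} and the definition of a parent, the sequence $d_h,\dots,d_0$ is an ancestry of $Q$. \hfill\qedsymbol

\end{document}
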